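\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\alg}[1]{\langle #1\rangle}

\begin{document}

\title{The Classes of Languages that\\ Computable Encodings Make Regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Endrullis, Grabmayer and Hendriks proved that each countable class of languages is sent into the regular languages by some bijection between words. They asked which classes arise when the bijection has to be computable.

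We give a complete answer. A class consists of exactly the languages that some computable bijection makes regular if and only if it is a uniformly decidable Boolean algebra, it contains the finite languages, and its infinite members can be split and obey a computable lower bound on growth. Without splitting, this becomes the criterion for making all members regular. For the latter purpose it suffices to lengthen words by any amount that tends to infinity, and this is optimal. The results hold relative to every oracle. For uniformly decidable classes we also determine when the bijection can preserve length, and when it can run in polynomial time.

As a consequence, no computable bijection makes all context-free languages regular, and no computable bijective number representation makes all morphic sequences automatic. In both cases the oracles that suffice are exactly the high ones.
\end{abstract}

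\section{Introduction}

What a finite automaton can decide depends on how its input is written. Let $f:\Sigma^*\to\Gamma^*$ be an \emph{encoding}, that is, an injective function. Automata that receive $f(v)$ in place of $v$ decide the languages in
\[
  \Rec(f)=\{f^{-1}[R]\mid R\subseteq\Gamma^*\text{ regular}\}.
\]
For bijective $f$ these are the languages $L$ for which $f[L]$ is regular. We say that $f$ \emph{regularizes} a class $\cL$ if $\cL\subseteq\Rec(f)$. When $\Sigma$ has one letter, an encoding is the same as a number representation $\nat\to\Gamma^*$.

The main theorem of Endrullis, Grabmayer and Hendriks~\cite{egh} states that, for $|\Gamma|\ge2$, every countable class is regularized by a bijection. It does not say how hard the bijection is to compute, how long its values are, or which other languages become regular. Their paper ends with two questions in this direction.
\begin{quote}
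\textit{Which classes equal $\Rec(f)$ for a computable bijection $f$? Do the context-free languages form such a class?}
\end{quote}
\begin{quote}
\textit{Can a computable bijective number representation have the morphic sequences as its automatic sequences?}
\end{quote}

We settle both. Call a class an \emph{algebra} if it contains the finite languages and is closed under union and complement. An algebra is \emph{splitting} if each infinite member is the disjoint union of two infinite members. A function $G:\nat\to\nat$ is a \emph{growth bound} for a class if each infinite member has, for almost all $m$, at least $m$ words of length at most $G(m)$. Our main result (Theorem~\ref{thm:main}) is the following.

\begin{maintheorem*}
Let $\Sigma$ and $\Gamma$ be any alphabets, and let $\cL\subseteq\wp(\Sigma^*)$.
\begin{enumerate}
\item $\cL=\Rec(f)$ for a computable bijection $f:\Sigma^*\to\Gamma^*$ if and only if $\cL$ is a uniformly decidable splitting algebra with a computable growth bound.
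\item $\cL\subseteq\Rec(f)$ for a computable bijection $f$ if and only if $\cL$ is contained in a uniformly decidable algebra with a computable growth bound.
\item $\cL=\Rec(f)$ for a computable encoding $f$ if and only if $\cL$ is a uniformly decidable algebra.
\end{enumerate}
The same holds relative to every oracle.
\end{maintheorem*}

Every countable class satisfies the condition in (ii) relative to some oracle, so the theorem of~\cite{egh} is a special case. Our construction also controls lengths. For $\Sigma=\Gamma$ with at least two letters, and any function $h$ tending to infinity, every countable class is regularized by a bijection with
\[
  |f(v)|\le |v|+h(|v|)\qquad\text{for all }v .
\]
No constant can take the place of $h$. We prove this in Section~\ref{sec:cost}, where we also give exact criteria for length-preserving and for polynomial-time bijections.

The growth bound is what separates bijective from injective encodings, and it bears on the comparison of computational models through encodings~\cite{bd}. Under a polynomial-time bijection, finite automata can decide all visibly pushdown languages. Under no computable bijection can they decide all context-free languages. In fact, an oracle that computes such a bijection also computes one that regularizes all decidable languages (Section~\ref{sec:models}). The morphic sequences behave in the same way (Section~\ref{sec:auto}).

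\subsection*{Further Related Work}

The Boolean algebra of regular languages was determined up to isomorphism by Selivanov and Konovalov~\cite{sk}. Marini, Simi, Sorbi and Sorrentino~\cite{msss} showed that it is isomorphic to the algebras of context-sensitive and of decidable languages. An isomorphism between algebras containing all singletons is induced by a bijection between words. Hence part~(i) \emph{with all computability requirements removed} follows from this work and the classical back-and-forth method, and we claim no novelty for that version.

The closest effective result is in~\cite{egh}. There a computable encoding is turned into a computable bijection, provided that emptiness and finiteness are decidable for the intersections of its image with regular languages. Part~(ii) replaces this proviso by a necessary and sufficient condition.

From~\cite{egh} we take the idea of covering a missing word by an input that passes the same first few tests. Slowed-down approximations, and the link between effective listings and gaps in languages, go back to Ladner~\cite{ladner} and to Landweber, Lipton and Robertson~\cite{llr}. Describing computations by two context-free languages is due to Hartmanis~\cite{hartmanis}. Goldsmith, Hemachandra and Kunen~\cite{ghk} observed that polynomial-time bijections force the existence of easy sparse subsets, as they do in Theorem~\ref{thm:poly}.

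\section{Preliminaries}

Alphabets are finite and non-empty. We list $\Sigma^*$ as $v_0,v_1,\dots$ and $\Gamma^*$ as $w_0,w_1,\dots$, by length and then lexicographically. The index of a word is its \emph{rank}. If $\Gamma=\{1,\dots,k\}$ and $w$ has rank $i$, then $wa$ has rank $ki+a$. Therefore the \emph{residue languages} $\{w_i\mid i\equiv r \pmod{2^e}\}$ are regular. `Almost all' means all but finitely many, and $A=^*B$ means that $A$ and $B$ differ by a finite set.

We write $\alg{\cL}$ for the least algebra containing $\cL$. For $X\subseteq\nat$, a class is \emph{$X$-uniform} if it can be listed as $L_0,L_1,\dots$ so that `$v\in L_i$' is decidable with oracle $X$. For $X=\emptyset$ we say \emph{uniformly decidable}. If $\cL$ is $X$-uniform, then so is $\alg{\cL}$.

We use the following facts about the Turing jump $X'$; see~\cite{soare}. The oracle $X'$ decides all $\Pi^X_1$ relations, and every relation such that both it and its negation are $\Sigma^X_2$. By the limit lemma, every $X'$-computable function $j\mapsto M_j$ has $X$-computable \emph{approximations} $M_{j,n}$, with $M_{j,n}=M_j$ for each $j$ and almost all $n$. The set $X$ is \emph{high} if $X'$ computes $\emptyset''$. By Martin's theorem~\cite{martin}, this holds if and only if $X$ computes a \emph{dominant} function, one that exceeds each computable function almost everywhere. In particular, $\emptyset$ is not high.

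By the pumping lemma, every infinite context-free language contains words of all lengths $a+bt$ ($t\in\nat$), for some $a$ and some $b>0$. So $m\mapsto m^2$ is a growth bound for the context-free languages. Moreover, the regular condition $|v|\equiv a\pmod{2b}$ divides such a language into two infinite parts. In particular, the regular languages form a splitting algebra.

\section{Main Results}

We first treat necessity and the injective case. We then build bijections in two steps. With the help of $X'$ we match ever finer partitions of $\Sigma^*$ and $\Gamma^*$ (Lemma~\ref{lem:chain}). With $X$ alone we then produce a bijection that respects each of these matchings almost everywhere (Lemma~\ref{lem:realize}).

\begin{lemma}\label{lem:nec}
If $f$ is an $X$-computable encoding, then $\Rec(f)$ is an $X$-uniform algebra. If $f$ is bijective, then $\Rec(f)$ is splitting and has an $X$-computable growth bound.
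\end{lemma}
\begin{proof}
Preimages commute with Boolean operations, and a finite language is the preimage of its image. A list of all automata gives an $X$-computable list of $\Rec(f)$. If $f$ is bijective, then splittings of regular languages pull back along $f$, and $G(m)=\max\{|f^{-1}(w)|\mid |w|\le m^2\}$ is a growth bound.
\end{proof}

\begin{lemma}\label{lem:inj}
Every $X$-uniform algebra $\cB$ over $\Sigma$ equals $\Rec(f)$ for an $X$-computable encoding $f:\Sigma^*\to\Gamma^*$.
\end{lemma}
\begin{proof}
Let $\chi_0,\chi_1,\dots$ be the characteristic functions of the members $B_0,B_1,\dots$ of $\cB$, and let $p_0,p_1,\dots$ be the primes. By the Chinese remainder theorem we can compute from $X$ numbers $m_0<m_1<\cdots$ with
\[
  m_n\equiv\chi_i(v_n)\pmod{p_i^{\,n+1}}\qquad\text{for all }i\le n .
\]
Fix $a\in\Gamma$ and put $f(v_n)=a^{m_n}$. For $n\ge i$ we have $v_n\in B_i$ if and only if $m_n\equiv1\pmod{p_i}$. Hence $B_i\in\Rec(f)$.

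Conversely, let $R$ be regular. For large $m$, whether $a^m\in R$ depends only on $m$ modulo some $q\ge1$. For large $n$, the residue of $m_n$ modulo $q$ is determined by the values $\chi_i(v_n)$ with $p_i\mid q$. So $f^{-1}[R]$ differs by a finite set from a Boolean combination of these $B_i$, and lies in $\cB$.
\end{proof}

Until the end of Lemma~\ref{lem:realize}, let $\cB=\{B_0,B_1,\dots\}$ be an $X$-uniform algebra with an $X$-computable growth bound $G$.

\begin{lemma}\label{lem:jump}
With oracle $X'$ one can decide whether $B_i$ is finite, and find an index for any given Boolean combination of members of $\cB$.
\end{lemma}
\begin{proof}
Finiteness of $B_i$ is a $\Sigma_2^X$ property of $i$. So is infiniteness: it says that there is an $m_0$ such that, for all $m\ge m_0$, the language $B_i$ has at least $m$ words of length at most $G(m)$. Equality of $B_i$ with a given Boolean combination is $\Pi^X_1$, so an index can be found by search.
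\end{proof}

\begin{definition}
A \emph{matching} is a finite list of pairs $(B,R)$ with two properties. The \emph{left cells} $B$ partition $\Sigma^*$ into infinite members of $\cB$, and the \emph{right cells} $R$ partition $\Gamma^*$ into infinite regular languages. The cells of a pair are \emph{partners}.

A \emph{chain} is a sequence of matchings $M_0,M_1,\dots$ such that $M_0$ consists of $(\Sigma^*,\Gamma^*)$, and for each pair $(B',R')$ of $M_{j+1}$ there is a pair $(B,R)$ of $M_j$ with $B'\subseteq B$ and $R'\subseteq R$. The chain \emph{captures} a language on the left (right) if the language differs by a finite set from a union of left (right) cells of some $M_j$.
\end{definition}

Left cells are coded by their indices, and right cells by automata.

\begin{lemma}\label{lem:chain}
There is an $X'$-computable chain that captures every member of $\cB$ on the left and whose right cells are residue languages. If $\cB$ is splitting, there is an $X'$-computable chain that captures every member of $\cB$ on the left and every regular language on the right.
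\end{lemma}
\begin{proof}
To capture $L\in\cB$, consider each pair $(B,R)$ of the current matching for which $B\cap L$ and $B\setminus L$ are both infinite. Partition $R$ into infinite regular languages $R_0,R_1$, and replace the pair by $(B\cap L,R_0)$ and $(B\setminus L,R_1)$. Afterwards each left cell has finite intersection with $L$ or with its complement, so $L$ is captured. If $R$ is a residue language modulo $2^e$, we take for $R_0,R_1$ residue languages modulo $2^{e+1}$. Treating $L=B_0,B_1,\dots$ in turn gives the first chain.

If $\cB$ is splitting, the symmetric step captures a given regular language on the right: we search for a partition of the left cell into two infinite members of $\cB$. Alternating the two kinds of step gives the second chain. All decisions and searches can be carried out with $X'$, by Lemma~\ref{lem:jump}.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $M_0,M_1,\dots$ be an $X'$-computable chain. Let $\beta:\nat\to\nat$ be $X$-computable with $\beta(n)\ge n$. Suppose that each right cell has, for almost all $n$, more than $n$ words of rank at most $\beta(n)$. Then there is an $X$-computable bijection $f:\Sigma^*\to\Gamma^*$ such that $f(v_n)$ has rank at most $\beta(n)$ for all $n$, and $f^{-1}[R]=^*B$ for every pair $(B,R)$ in the chain.
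\end{lemma}
\begin{proof}
Fix $X$-computable approximations $M_{j,n}$. For $v=v_n$ and $j\ge1$, let $C_j(v)$ be the right component of the first pair in $M_{j,n}$ whose left component contains $v$. If there is no such pair, or $M_{j,n}$ does not code a list of pairs, let $C_j(v)=\emptyset$. Put
\[
  D_0(v)=\Gamma^*,\qquad D_j(v)=C_1(v)\cap\dots\cap C_j(v).
\]
The approximations converge and the matchings refine one another. Hence, for each $j$ and almost all $v$,
\begin{equation}\label{eq:correct}
  \text{$D_j(v)$ is the partner of the left cell of $M_j$ that contains $v$.}
\end{equation}

We define $f(v_n)$ by induction on $n$. Call a word \emph{free} at step $n$ if its rank is at most $\beta(n)$ and it is not among $f(v_0),\dots,f(v_{n-1})$. Let $p(n)$ be the least rank of a word that is not among these values. Then $p(n)\le n$, so $w_{p(n)}$ is free.
\begin{itemize}
\item If $w_{p(n)}\in D_{p(n)}(v_n)$, put $f(v_n)=w_{p(n)}$.
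\item Otherwise take the largest $j\le n$ such that $D_j(v_n)$ contains a free word, and let $f(v_n)$ be the first free word in $D_j(v_n)$.
\end{itemize}
The function $f$ is injective and $X$-computable, and it obeys the bound on ranks.

The sequence $p(n)$ is non-decreasing. Suppose that it is eventually constant, with value $p$. Then $w_p$ is not in the image of $f$. But $w_p$ lies in a right cell of $M_p$, and the partner $B$ of this cell is infinite. For large $n$ with $v_n\in B$ we have $w_p\in D_p(v_n)$ by~\eqref{eq:correct}, and so $f(v_n)=w_p$. This contradiction shows that $p(n)\to\infty$. Hence $f$ is surjective.

Now fix $j$. For almost all $n$ we have $n\ge p(n)\ge j$, and $D_j(v_n)$ is one of the finitely many right cells of $M_j$. By the hypothesis on $\beta$, for almost all $n$ this cell contains a free word. The sets $D_i(v_n)$ decrease with $i$, so both clauses then give $f(v_n)\in D_j(v_n)$. Thus almost every word is sent into the partner of its left cell in $M_j$. As the right cells are disjoint, $f^{-1}[R]=^*B$ for each pair $(B,R)$ of $M_j$.
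\end{proof}

\begin{theorem}\label{thm:main}
Let $\Sigma,\Gamma$ be alphabets, $\cL\subseteq\wp(\Sigma^*)$ and $X\subseteq\nat$.
\begin{enumerate}
\item $\cL=\Rec(f)$ for an $X$-computable bijection $f:\Sigma^*\to\Gamma^*$ if and only if $\cL$ is an $X$-uniform splitting algebra with an $X$-computable growth bound.
\item $\cL\subseteq\Rec(f)$ for an $X$-computable bijection $f:\Sigma^*\to\Gamma^*$ if and only if $\cL$ is contained in an $X$-uniform algebra with an $X$-computable growth bound. In that case, for every $X$-computable $\beta:\nat\to\nat$ with $\beta(n)\ge n$ and $\beta(n)/n\to\infty$, one can choose $f$ so that $f(v_n)$ has rank at most $\beta(n)$ for all $n$.
\item $\cL=\Rec(f)$ for an $X$-computable encoding $f:\Sigma^*\to\Gamma^*$ if and only if $\cL$ is an $X$-uniform algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:nec} gives necessity in all three parts, and Lemma~\ref{lem:inj} completes~(iii).

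For (ii), let $\cB\supseteq\cL$ be such an algebra and take the first chain of Lemma~\ref{lem:chain}. Its right cells are residue languages, so Lemma~\ref{lem:realize} applies with any $\beta$ as stated, for example $\beta(n)=n^2$. Every $L\in\cB$ differs by a finite set from a union of left cells, and hence from the preimage under $f$ of a union of right cells. So $L\in\Rec(f)$.

For (i), take $\cB=\cL$ and the second chain. Let $\beta(n)$ be the rank of the last word of length $(n+1)^2$. Lemma~\ref{lem:realize} applies because $m^2$ is a growth bound for the regular languages. As before, $\cL\subseteq\Rec(f)$. Every regular $R$ differs by a finite set from a union of right cells, so $f^{-1}[R]$ differs by a finite set from a union of left cells. Hence $\Rec(f)\subseteq\cL$.
\end{proof}

If $\cL$ is itself $X$-uniform, the condition in (ii) says simply that $\alg{\cL}$ has an $X$-computable growth bound.

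\section{Consequences for the Cost of Encodings}\label{sec:cost}

We consider length first and time second. In the next three statements, $\Gamma=\Sigma$ and $k=|\Sigma|\ge2$.

\begin{corollary}\label{cor:length}
Let $\cL$ be countable, and let $h:\nat\to\nat$ tend to infinity. Then $\cL$ is regularized by a bijection $f$ with $|f(v)|\le|v|+h(|v|)$ for all $v$. If $h$ is computable and some computable bijection regularizes $\cL$, then $f$ can be chosen computable.
\end{corollary}
\begin{proof}
The countable algebra $\alg{\cL}$ has a growth bound: list its infinite members, and let $G(m)$ be so large that each of the first $m$ has $m$ words of length at most $G(m)$. Let $X$ code $G$, $h$ and a listing of $\alg{\cL}$; for the second claim let $X=\emptyset$. Apply Theorem~\ref{thm:main}(ii), with $\beta(n)$ the rank of the last word of length $|v_n|+h(|v_n|)$.
\end{proof}

The bound is optimal, even among injective and non-computable encodings.

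\begin{proposition}\label{prop:optimal}
There is a class $\cL$ that is regularized by a computable bijection, but by no encoding $f$ for which $|f(v)|-|v|$ is bounded above.
\end{proposition}
\begin{proof}
Let $L_i$ consist of all words of length $n!$ with $n\equiv2^i\pmod{2^{i+1}}$, and let $\cL=\{L_0,L_1,\dots\}$. These languages are disjoint and uniformly decidable. Each infinite member of $\alg{\cL}$ contains almost all words of some $L_i$. So $(m^2)!$ is a growth bound, and Theorem~\ref{thm:main}(ii) applies.

Suppose that $f$ regularizes $\cL$ and $|f(v)|\le|v|+c$ for all $v$, where $c\in\nat$. For regular $R$ put
\[
  \mu(R)=\lim_{n\to\infty}k^{-n!}\,\bigl|\{w\in R\mid |w|\le n!+c\}\bigr| .
\]
This limit exists. Indeed, $k^{-\ell}|R\cap\Sigma^\ell|$ is the probability that a finite Markov chain is in a given set of states after $\ell$ steps, so it converges along each residue class modulo some $q$. The contribution of the length $\ell=n!+c-t$ therefore converges for each fixed $t$, and it is at most $k^{c-t}$. Dominated convergence gives the limit. Clearly $\mu$ is finitely additive, and $\mu(\Sigma^*)\le k^{c+1}$.

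Choose regular $R_i$ with $f^{-1}[R_i]=L_i$. By removing $R_0,\dots,R_{i-1}$ from $R_i$, we may assume that the $R_i$ are disjoint. For infinitely many $n$, the language $R_i$ contains the $k^{n!}$ images of the words of length $n!$. Thus $\mu(R_i)\ge1$ for all $i$, which is impossible.
\end{proof}

A language is \emph{counting-regular}~\cite{imr} if some regular language, over any alphabet, has the same number of words of each length. We use a theorem of B\'eal, Lombardy and Sakarovitch~\cite{bls}: if two regular languages have the same number of words of each length, then there is a letter-to-letter rational bijection from one onto the other. Such a bijection preserves length and maps regular subsets to regular subsets.

\begin{theorem}\label{thm:preserving}
An $X$-uniform class $\cL$ is regularized by a length-preserving bijection if and only if every member of $\alg{\cL}$ is counting-regular. In that case the bijection can be chosen $X$-computable.
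\end{theorem}
\begin{proof}
Necessity holds because $\Rec(f)$ is an algebra. For sufficiency, list $\cL$ as $L_1,L_2,\dots$. For $s\in\{0,1\}^j$ let $L^s$ be the set of words whose pattern of membership in $L_1,\dots,L_j$ is $s$. Define $R^s$ likewise for languages $R_1,\dots,R_j$. Call the tuple $(R_1,\dots,R_j)$ \emph{balanced at $n$} if $L^s$ and $R^s$ have equally many words of length $n$ for all $s$, and \emph{balanced} if this holds for all $n$.

Every balanced tuple of regular languages extends to a longer one. For each $s$ choose regular languages $K_{s0}$ and $K_{s1}$, over disjoint alphabets, with the same counts as $L^{s0}$ and $L^{s1}$. At most one of them contains the empty word, so they are disjoint, and their union has the same counts as $R^s$. Let $\tau_s:K_{s0}\cup K_{s1}\to R^s$ be a letter-to-letter rational bijection. Then $R_{j+1}=\bigcup_s\tau_s[K_{s1}]$ extends the tuple.

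Being balanced is a $\Pi^X_1$ property. So $X'$ computes automata for languages $R_1,R_2,\dots$ all of whose initial tuples are balanced. Let $R_{i,n}$ be $X$-computable approximations. Given $n$, take the largest $j\le n$ such that $(R_{1,n},\dots,R_{j,n})$ is balanced at $n$. Let $f$ map the words of length $n$ in each $L^s$, in order, onto those in the corresponding set for this tuple. As $n$ grows, $j$ tends to infinity. Hence $f[L_i]=^*R_i$ for every $i$.
\end{proof}

We turn to time, and allow any $\Sigma$ and $\Gamma$ again. Call a language \emph{lacunary} if any two distinct members $u,v$ with $|u|\le|v|$ satisfy $|v|>2^{|u|}$.

\begin{lemma}\label{lem:lacunary}
For every polynomial-time bijection $f:\Sigma^*\to\Gamma^*$ there is a lacunary $S\in\mathrm{P}$ such that $f[S]$ meets every infinite context-free language over $\Gamma$.
\end{lemma}
\begin{proof}
List all quintuples $(x_1,\dots,x_5)$ of words over $\Gamma$ with $x_2x_4\ne\varepsilon$. Consider a machine that works in stages and keeps a clock. In stage $s$ it writes down the $s$-th quintuple, reads the current time $t_s$, and forms $y_s=x_1x_2^{t_s}x_3x_4^{t_s}x_5$. It finds $u_s=f^{-1}(y_s)$ by search, and then writes down $f(u)$ for all $u$ with $|u|\le2^{|u_s|}$. For these $u$ we have $|y_{s+1}|\ge t_{s+1}>|f(u)|$. Hence $|u_{s+1}|>2^{|u_s|}$, and $S=\{u_0,u_1,\dots\}$ is lacunary.

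To decide whether $v\in S$, run the machine until time $|f(v)|$ and compare $f(v)$ with the words $y_s$ for which $t_s\le|f(v)|$. This takes polynomial time. By the pumping lemma, every infinite context-free language contains some $y_s$.
\end{proof}

\begin{theorem}\label{thm:poly}
Let $|\Gamma|\ge2$. A uniformly decidable class $\cL$ is regularized by a polynomial-time bijection $\Sigma^*\to\Gamma^*$ if and only if the following hold:
\begin{enumerate}
\item $\alg{\cL}$ has a computable growth bound;
\item $\cL\subseteq\mathrm{DTIME}(n^d)$ for some $d\ge1$;
\item some lacunary $S\in\mathrm{P}$ meets every infinite member of $\alg{\cL}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (ii) is clearly necessary, and (i) and (iii) are necessary by Lemmas~\ref{lem:nec} and~\ref{lem:lacunary}. Assume the three conditions. Since $\alg{\cL}$ is closed under finite changes, $S$ meets each infinite member in an infinite set. We identify words over $\Gamma$ with their ranks, written in binary; the conversion takes polynomial time because $|\Gamma|\ge2$.

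Take the first chain of Lemma~\ref{lem:chain} for $\alg{\cL}$. We code each right cell by its residue and its exponent $e$, and each left cell by a machine with a clock $cn^d+c$. Such a machine exists by (ii), and $\emptyset'$ finds one by search. The numbers $c$ and $e$ are written in unary.

Fix an algorithm that prints all the approximations $M_{j,t}$. For a word $v$ of length $\ell$, run it for $\ell$ steps. Define $C_j(v)$ and $D_j(v)$ as in Lemma~\ref{lem:realize}, using the printed $M_{j,t}$ with the largest $t$; if there is none, put $C_j(v)=\emptyset$. Then \eqref{eq:correct} still holds. All printed codes have size at most $\ell$. So for $j\le\ell$ the set $D_j(v)$ is empty or a residue class with modulus dividing $2^\ell$, and it can be computed in time polynomial in $\ell$.

For $v=v_n$ of length $\ell$, take the largest $j\le\ell$ with $D_j(v)\neq\emptyset$. Let $g(v)$ be the least element of $D_j(v)$ in the interval $[n2^\ell,(n+1)2^\ell)$. Then $g$ is computable in polynomial time, $g(v_n)$ is strictly increasing in $n$, and for each $j$ we have $g(v)\in D_j(v)$ for almost all $v$.

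Put $f(v)=g(v)$ for $v\notin S$. On $S$ we define $f$ in increasing order. Let $p=p(v)$ be the least number that is neither $g(u)$ for any $u\notin S$ nor $f(u)$ for any earlier $u\in S$. Put
\[
  f(v)=\begin{cases}p&\text{if $p\le|v|$ and $p\in D_p(v)$,}\\ g(v)&\text{otherwise.}\end{cases}
\]
By induction, $f(u)\le g(u)<g(v)$ for the earlier $u\in S$. So $g(v)$ is not among the excluded numbers, $p(v)\le g(v)$, and $f$ is injective.

Suppose that the non-decreasing function $p(v)$ is eventually constant on $S$, with value $p$. The partner of the right cell of $M_p$ that contains $p$ has infinitely many words $v$ in $S$. A sufficiently long one gets $f(v)=p$, a contradiction. Hence $p(v)\to\infty$ on $S$. It follows that $f$ is surjective, and that for each $j$ we have $f(v)\in D_j(v)$ for almost all $v$. As in the proofs of Lemma~\ref{lem:realize} and Theorem~\ref{thm:main}(ii), $f$ regularizes $\cL$.

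Finally, let $v\in S$ have length $\ell$. The earlier members of $S$ have length below $\log_2\ell$, so we can find them and tabulate $f$ on them in polynomial time. Since $g(v_i)\ge i$, only $v_0,\dots,v_\ell$ can have $g$-values at most $\ell$. So we can decide whether $p(v)\le\ell$, and if so find $p(v)$, in polynomial time.
\end{proof}

\section{Consequences for Models of Computation}\label{sec:models}

We begin with a positive result. It applies, for example, to the visibly pushdown languages over a fixed partitioned alphabet, which form a uniformly decidable algebra of context-free languages containing the regular ones~\cite{am}.

\begin{corollary}\label{cor:vpl}
Let $\cB$ be a uniformly decidable algebra of context-free languages, and let $|\Gamma|\ge2$. Then a polynomial-time bijection regularizes $\cB$. If $\cB$ contains the regular languages, then $\cB=\Rec(f)$ for a computable bijection $f$.
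\end{corollary}
\begin{proof}
The function $m^2$ is a growth bound, and there is one $d$ such that all context-free languages lie in $\mathrm{DTIME}(n^d)$. Lemma~\ref{lem:lacunary}, applied to the identity, gives condition (iii) of Theorem~\ref{thm:poly}. If $\cB$ contains the regular languages, it is splitting, and Theorem~\ref{thm:main}(i) applies.
\end{proof}

The negative results rest on the failure of the growth bound.

\begin{definition}
A class $\cL$ is \emph{arbitrarily sparse} if, for every non-decreasing computable $\varphi$, some infinite member of $\alg{\cL}$ has at most $m$ words of length at most $\varphi(m)$, for every $m$.
\end{definition}

\begin{theorem}\label{thm:high}
Let $\cL$ be an arbitrarily sparse class of decidable languages. For $X\subseteq\nat$ the following are equivalent:
\begin{enumerate}
\item $X$ is high;
\item for some $X$-computable bijection $f$, the class $\Rec(f)$ consists of exactly the decidable languages;
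\item some $X$-computable bijection regularizes $\cL$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and let $G$ be an $X$-computable dominant function. The length of the $m$-th word of an infinite decidable language is computable from $m$, so $G$ is a growth bound for the decidable languages. They form a splitting algebra, as one sees by taking every other word of a language.

They are also $X$-uniform, as shown by Jockusch~\cite{jockusch}; we recall the argument. Let $L_{e,c}$ contain $v_n$ if machine $e$ halts on each $v_i$ with $i\le n$ within $G(i)+c$ steps, and accepts $v_n$. Each $L_{e,c}$ is finite or is decided by $e$, and each decidable language occurs. Now Theorem~\ref{thm:main}(i) gives (ii), which implies (iii).

Assume (iii). By Lemma~\ref{lem:nec}, $\alg{\cL}$ has an $X$-computable growth bound $G$. For each non-decreasing computable $\varphi$, the corresponding sparse language shows that $G(m+1)>\varphi(m)$ for almost all $m$. So $X$ computes a dominant function.
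\end{proof}

To find sparse languages we use a standard simulation of counters by a queue. A \emph{queue machine} has an alphabet $\Delta$ containing $\#$, a finite set $Q$ of states, an initial state $q_0$, a set $F\subseteq Q$, and functions $\delta:Q\times\Delta\to Q$ and $\lambda:Q\times\Delta\to\{\varepsilon\}\cup\Delta\cup\Delta^2$. Its queue initially holds $\#$. In state $q$ it removes the first letter $a$, appends $\lambda(q,a)$, and enters state $\delta(q,a)$. For any $x\in\Delta^*$, let $\delta(q_0,x)$ be the state reached, and $T(x)$ the word appended, when the letters of $x$ are processed in turn.

\begin{lemma}\label{lem:queue}
For every computable $\varphi$ there are a queue machine and an infinite word $u$ with the following properties.
\begin{enumerate}
\item For each prefix $x$ of $u$, the word $\#T(x)$ is a prefix of $u$ longer than $x$.
\item There are infinitely many prefixes $x$ of $u$ with $\delta(q_0,x)\in F$. If they are $x_0,x_1,\dots$ in order of length, then $|x_m|>\varphi(m)$ for all $m$.
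\end{enumerate}
\end{lemma}
\begin{proof}
Take a counter machine~\cite{minsky} that, for $m=0,1,\dots$, computes $\varphi(m)$, counts it down to zero, and then executes a distinguished instruction. Represent the counters by a queue $z\#$, where the number of letters $a_i$ in $z$ is the value of counter $i$. One instruction is simulated by one round, in which $z\#$ is removed and appended again letter by letter. To increment counter $i$, append $a_i\#$ in place of $\#$. To test and decrement it, omit the first $a_i$ and remember whether there was one. The machine is in $F$ exactly when it has just finished a round for the distinguished instruction.

Let $u$ be the sequence of removed letters. When $x$ has been removed, the letters that have entered the queue so far form $\#T(x)$. The queue is never empty, so (i) holds. Each instruction takes at least one step, so (ii) holds.
\end{proof}

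\begin{corollary}\label{cor:cfl}
Let $|\Sigma|\ge2$. An $X$-computable bijection that regularizes all context-free languages over $\Sigma$ exists if and only if $X$ is high. In particular, no computable bijection regularizes them.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:high} it suffices to show that the context-free languages are arbitrarily sparse. Given a non-decreasing computable $\varphi$, take the machine of Lemma~\ref{lem:queue} and a new letter $\$$. Writing $y^R$ for the reversal of $y$, put
\begin{align*}
  K_1&=\{x\$x^R\mid x\in\Delta^*\},\\
  K_2&=\{x\$y^R\mid \delta(q_0,x)\in F\text{ and $y$ is a prefix of }\#T(x)\}.
\end{align*}
Both are context-free. For $K_2$, a pushdown automaton pushes $\#T(x)$, discards some letters, and compares the rest with $y^R$.

A word $x$ is a prefix of $\#T(x)$ if and only if it is a prefix of $u$. The `if' part is Lemma~\ref{lem:queue}(i). For the other part, let $x'$ be a proper prefix of $x$ that is a prefix of $u$. Then $\#T(x')$ is a common prefix of $u$ and $\#T(x)$, and it is longer than $x'$. So the next letter of $x$ also agrees with $u$, and the claim follows by induction.

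Thus $K_1\cap K_2=\{x_m\$x_m^R\mid m\in\nat\}$. This language is infinite and has at most $m$ words of length at most $\varphi(m)$. Coding the letters by distinct words of equal positive length over $\Sigma$ preserves all these properties.
\end{proof}

For $|\Sigma|\ge2$, the class $\mathrm{P}$ is a uniformly decidable algebra containing the context-free languages. By Theorem~\ref{thm:main}(iii) it equals $\Rec(f)$ for a computable encoding, yet no computable bijection regularizes it. Hence the passage from encodings to bijections in~\cite{egh} cannot be made effective in general.

\section{Consequences for Generalized Automaticity}\label{sec:auto}

Let $r:\nat\to\Gamma^*$ be a number representation. A sequence over a finite alphabet is \emph{$r$-automatic} if, for each letter, the set of positions carrying that letter belongs to $\Rec(r)$; this agrees with the definition by automata with output~\cite{egh}. A sequence is \emph{morphic} if it is a letter-to-letter image of a fixed point obtained by iterating a prolongable morphism. A subset of $\nat$ is morphic if its characteristic sequence is. We identify $n$ with the unary word of length $n$.

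We use two standard facts~\cite[Chapters 5--7]{as}. A set is morphic if its base-$b$ expansions, read in either direction, form a regular language. The image of a morphic sequence under a non-erasing morphism is morphic.

\begin{lemma}\label{lem:stretch}
Let $c\ge2$, $b=c^2$ and $U_i=b^i+cb^{2i}$. The set $A$ of all finite sums $\sum_ia_iU_i$ with $a_i\in\{0,\dots,c-1\}$ is morphic.
\end{lemma}
\begin{proof}
Define morphisms $\psi$ and $\tau$ by
\begin{align*}
  \psi(\mathsf{x})&=\mathsf{x}^c\,\mathsf{y}^{c(b^2-c)}\,\mathsf{z}^{b-c},&
  \psi(\mathsf{y})&=\mathsf{y}^{b^2},&
  \psi(\mathsf{z})&=\mathsf{z}^{b},\\
  \tau(\mathsf{x})&=10^c,& \tau(\mathsf{y})&=0,& \tau(\mathsf{z})&=0 .
\end{align*}
The words $W_n=\tau(\psi^n(\mathsf{x}))$ satisfy $W_0=10^c$ and $W_{n+1}=W_n^c\,0^{t_n}$, where
\[
  t_n=c(b^2-c)b^{2n}+(b-c)b^n=U_{n+1}-cU_n .
\]
By induction, $|W_n|=U_n$, and the ones of $W_n$ stand at the positions $\sum_{i<n}a_iU_i$. So the characteristic sequence of $A$ is the image under $\tau$ of a fixed point of $\psi$.
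\end{proof}

The base-$b$ expansion of a member of $A$ has two tracks, the second being a copy of the first stretched by a factor of two. This allows a finite automaton to check the run of a queue machine.

\begin{proposition}\label{prop:morphic}
The class of morphic sets is arbitrarily sparse.
\end{proposition}
\begin{proof}
Given a non-decreasing computable $\varphi$, take the machine of Lemma~\ref{lem:queue}, and identify $\Delta$ with $\{1,\dots,c-1\}$. Add a blank letter $0$ with $\delta(q,0)=q$ and $\lambda(q,0)=\varepsilon$. Let $\bar\lambda(q,a)$ be $\lambda(q,a)$ padded with blanks to length two. Define a sequence $d_0d_1\cdots$ by $d_0d_1=0\#$ and
\[
  d_{2i}d_{2i+1}=\bar\lambda\bigl(\delta(q_0,d_1\cdots d_{i-1}),d_i\bigr)\qquad(i\ge1).
\]
Let $z_n$ be $d_1\cdots d_n$ with the blanks erased. Then $z_{2n+1}=\#T(z_n)$. By Lemma~\ref{lem:queue}(i), the words $z_0,z_1,z_3,z_7,\dots$ are ever longer prefixes of $u$. Hence the numbers $n$ with $d_n\neq0$ and $\delta(q_0,d_1\cdots d_n)\in F$ form an infinite sequence $n_0<n_1<\cdots$. We have $z_{n_m}=x_m$, and so $n_m>\varphi(m)$.

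Let $b=c^2$. Write the digit of weight $b^j$ of a number as $a_j+ce_j$, with $0\le a_j,e_j<c$. The set $A$ of Lemma~\ref{lem:stretch} consists of the numbers with $e_{2i}=a_i$ and $e_{2i+1}=0$ for all $i$.

For any number put $s_0=q_0$ and $s_i=\delta(s_{i-1},e_{2i})$ for $i\ge1$. Let $K$ be the set of numbers for which there is an $n\ge1$ such that
\begin{itemize}
\item $a_0a_1=0\#$, and $a_{2i}a_{2i+1}=\bar\lambda(s_{i-1},e_{2i})$ for $1\le i\le n$;
\item $e_{2n}\neq0$ and $s_n\in F$;
\item $a_j=0$ for all $j>2n+1$.
\end{itemize}
A nondeterministic finite automaton can check this, reading the digits from the least significant end. So $K$ is morphic.

For a number in $A\cap K$ we have $e_{2i}=a_i$. Induction on $i\le n$ then gives $a_j=d_j$ for $j\le2i+1$, and $s_i=\delta(q_0,d_1\cdots d_i)$. The second condition forces $n=n_m$ for some $m$, so the number is
\[
  N_m=\sum_{i\le2n_m+1}d_iU_i .
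\]
Conversely, each $N_m$ lies in $A\cap K$. Since $d_{n_m}\ne0$, we have $N_m\ge U_{n_m}>n_m>\varphi(m)$. Thus $A\cap K$ is infinite and has at most $m$ elements up to $\varphi(m)$.
\end{proof}

\begin{corollary}\label{cor:morphic}
An $X$-computable bijective number representation for which all morphic sequences are automatic exists if and only if $X$ is high. There is no number representation, computable or not, whose automatic sequences are exactly the morphic ones.
\end{corollary}
\begin{proof}
Morphic sets are decidable, so the first claim follows from Proposition~\ref{prop:morphic} and Theorem~\ref{thm:high}.

Rigo and Maes~\cite{rm} showed that for every morphic set $A$ there are regular languages $R\subseteq L$, with $L$ infinite, such that $n\in A$ if and only if the $n$-th word of $L$, ordered by length and then lexicographically, lies in $R$. If $A$ is infinite, then for large $m$ the language $R$ has at least $m$ words of length at most $m^2$. So $2^{m^3}$ is a growth bound for the morphic sets. By Proposition~\ref{prop:morphic}, the algebra they generate has no computable growth bound. Hence they do not form an algebra, whereas $\Rec(r)$ always does.
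\end{proof}

\section{Conclusion and Further Questions}

Theorem~\ref{thm:main} describes the classes $\Rec(f)$ for bijective and for injective encodings, relative to any oracle. Together with its consequences it gives the following picture.
\begin{itemize}
\item[(A)] Every countable class can be regularized by a bijection that lengthens words by an arbitrarily slowly growing amount. A constant amount does not always suffice (Corollary~\ref{cor:length}, Proposition~\ref{prop:optimal}).
\item[(B)] For uniformly decidable classes there are exact criteria for length-preserving and for polynomial-time bijections (Theorems~\ref{thm:preserving} and~\ref{thm:poly}).
\item[(C)] Neither the context-free languages nor the morphic sets can be regularized by a computable bijection. Each needs exactly a high oracle (Corollaries~\ref{cor:cfl} and~\ref{cor:morphic}).
\end{itemize}

Two questions about polynomial time remain open here.
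\begin{itemize}
\item Theorem~\ref{thm:poly} concerns the inclusion $\cL\subseteq\Rec(f)$. Which classes are \emph{equal} to $\Rec(f)$ for a polynomial-time bijection $f$?
\item Which classes are regularized by a bijection that is computable in polynomial time in both directions?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{as}
J.-P. Allouche and J.~Shallit.
\newblock {\em Automatic Sequences: Theory, Applications, Generalizations}.
\newblock Cambridge University Press, 2003.

\bibitem{am}
R.~Alur and P.~Madhusudan.
\newblock Visibly pushdown languages.
\newblock In {\em Proc. STOC 2004}, pages 202--211. ACM, 2004.

\bibitem{bls}
M.-P. B\'eal, S.~Lombardy, and J.~Sakarovitch.
\newblock Conjugacy and equivalence of weighted automata and functional transducers.
\newblock In {\em Proc. CSR 2006}, volume 3967 of {\em LNCS}, pages 58--69. Springer, 2006.

\bibitem{bd}
U.~Boker and N.~Dershowitz.
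\newblock Comparing computational power.
\newblock {\em Logic Journal of the IGPL}, 14(5):633--647, 2006.

\bibitem{egh}
J.~Endrullis, C.~Grabmayer, and D.~Hendriks.
\newblock Regularity preserving but not reflecting encodings.
\newblock In {\em Proc. LICS 2015}. IEEE, 2015. arXiv:1501.04835.

\bibitem{ghk}
J.~Goldsmith, L.~A. Hemachandra, and K.~Kunen.
\newblock Polynomial-time compression.
\newblock {\em Computational Complexity}, 2:18--39, 1992.

\bibitem{hartmanis}
J.~Hartmanis.
\newblock Context-free languages and Turing machine computations.
\newblock In {\em Proc. Symposia in Applied Mathematics}, volume 19, pages 42--51. AMS, 1967.

\bibitem{imr}
O.~H. Ibarra, I.~McQuillan, and B.~Ravikumar.
\newblock On counting functions and slenderness of languages.
\newblock arXiv:1903.03504, 2019.

\bibitem{jockusch}
C.~G. Jockusch, Jr.
\newblock Degrees in which the recursive sets are uniformly recursive.
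\newblock {\em Canadian Journal of Mathematics}, 24:1092--1099, 1972.

\bibitem{ladner}
R.~E. Ladner.
\newblock On the structure of polynomial time reducibility.
\newblock {\em Journal of the ACM}, 22(1):155--171, 1975.

\bibitem{llr}
L.~H. Landweber, R.~J. Lipton, and E.~L. Robertson.
\newblock On the structure of sets in NP and other complexity classes.
\newblock {\em Theoretical Computer Science}, 15:181--200, 1981.

\bibitem{msss}
C.~Marini, G.~Simi, A.~Sorbi, and M.~Sorrentino.
\newblock A note on algebras of languages.
\newblock {\em Theoretical Computer Science}, 412(46):6531--6536, 2011.

\bibitem{martin}
D.~A. Martin.
\newblock Classes of recursively enumerable sets and degrees of unsolvability.
\newblock {\em Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 12:295--310, 1966.

\bibitem{minsky}
M.~L. Minsky.
\newblock {\em Computation: Finite and Infinite Machines}.
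\newblock Prentice-Hall, 1967.

\bibitem{rm}
M.~Rigo and A.~Maes.
\newblock More on generalized automatic sequences.
\newblock {\em Journal of Automata, Languages and Combinatorics}, 7(3):351--376, 2002.

\bibitem{sk}
V.~Selivanov and A.~Konovalov.
\newblock Boolean algebras of regular languages.
\newblock In {\em Developments in Language Theory (DLT 2011)}. Springer, 2011.
\newblock Journal version: {\em Algebra and Logic}, 52(6):448--470, 2014.

\bibitem{soare}
R.~I. Soare.
\newblock {\em Recursively Enumerable Sets and Degrees}.
\newblock Springer, 1987.

\end{thebibliography}

\end{document}
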